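# Hardness of Robust k-Median directly from the PCP theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Chalermsook, Mehlhorn and Neumann proved that Robust $k$-Median with $m$ client sets is hard to approximate within $\Omega(\log m/\log\log m)$, even on uniform and line metrics. Their proof uses parallel repetition, Feige's multi-prover system and a random partition system. We give a short deterministic reduction that uses none of these. Its only external ingredient is the basic PCP theorem, and its analysis consists of one application of Jensen's inequality and one of Chebyshev's. We also show that if parallel repetition is allowed, a few lines prove the theorem under a weaker complexity assumption.

## 1. Introduction

An instance of *Robust $k$-Median* consists of a finite metric space $X$ of locations, client sets $S_1,\dots,S_m\subseteq X$, and an integer $k$. The goal is to open a set $F\subseteq X$ of $k$ facilities minimizing
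$$\max_i\ \sum_{v\in S_i}\operatorname{dist}(v,F).$$
The metric is *uniform* if all nonzero distances equal 1. It is a *line metric* if $X\subseteq\mathbb R$ with the usual distance.

Logarithms are to base 2. Approximation ratios are required to hold only for sufficiently large $m$. Adding empty or repeated client sets changes no cost, so any upper bound on $m$ may be assumed to hold with equality.

**Theorem 1** (Bhattacharya, Chalermsook, Mehlhorn and Neumann [5]). *Unless $\mathsf{NP}\subseteq\bigcap_{\delta>0}\mathsf{DTIME}(2^{n^\delta})$, there is a constant $c>0$ such that no polynomial-time algorithm approximates Robust $k$-Median within $c\log m/\log\log m$. This holds for uniform metrics, and it holds for line metrics.*

### Previous work

Anthony, Goyal, Gupta and Nagarajan [1] introduced the problem. They gave a logarithmic approximation and proved hardness $2-\varepsilon$. Bansal, Khandekar, Könemann, Nagarajan and Peis [4] proved hardness $\log^\alpha m$ for some constant $\alpha>0$, unless NP has quasi-polynomial algorithms. Theorem 1 is tight, by the $O(\log m/\log\log m)$-approximation of Makarychev and Vakilian [11].

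The only proof of Theorem 1 that I know of is the original one. It passes from the PCP theorem through bounded-occurrence 3-SAT, Raz's parallel repetition theorem [12] and Feige's multi-prover system [8] to Hypergraph Label Cover. It then attaches a randomly constructed partition system to each hyperedge. Soundness is proved by bounding label lists, decoding them randomly, counting colliding hyperedges and finding a common element in the partition system.

### What is new

The main contribution is a new proof of Theorem 1, given in Sections 2 and 3. It uses no parallel repetition, no Label Cover and no partition system.

The PCP theorem gives a graph whose independence number is hard to approximate within a factor of 8. Our locations are the vertices of a power of this graph, and our client sets are certain cliques in that power. An independent set meets each clique at most once. If the original graph has no large independent set, we show that every large set of locations contains a whole client set.

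Section 4 is independent of Section 3. It gives a still shorter argument from ordinary two-prover Label Cover, which does rely on parallel repetition. This yields a stronger statement.

**Theorem 2.** *The conclusion of Theorem 1 holds unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{O(\log\log n)})$.*

### Borrowed ideas

Describing a solution by its closed locations is standard [4, 5], and the block layout on the line follows [5]. Cliques serve as load constraints in Chekuri and Khanna's hardness proof for vector scheduling [6], which Sandeep [13] amplified with graph products. The graph in Section 3.1 is that of Feige, Goldwasser, Lovász, Safra and Szegedy [9]. Sampling along a random line is due to Chor and Goldreich [7]. The construction in Section 4 is adapted from Kasperski, Kurpisz and Zieliński [10].

## 2. What the reduction must achieve

Fix a language $L\in\mathsf{NP}$, an input $x$ and a target gap $r\ge2$. We will construct a set $X$ partitioned into *blocks* of size at least 2, a family of $r$-element client sets in $X$, and an integer $t<|X|$, with the following properties.

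- **(Y)** If $x\in L$, some $t$-element set $T\subseteq X$ meets every block and every client set at most once.
- **(N)** If $x\notin L$, every $t$-element set $T\subseteq X$ contains a client set.

Put $k=|X|-t$. Give $X$ either the uniform metric, or the line metric obtained by placing its elements at $1,2,\dots,|X|$, one block after another.

**Lemma 3.** *In both metrics, the optimum is at most $1$ if $x\in L$, and at least $r$ if $x\notin L$.*

*Proof.* A solution is determined by its set $T$ of $t$ closed locations. A client outside $T$ pays 0, and a client in $T$ pays at least 1. So (N) forces cost at least $r$. For the set $T$ in (Y), each closed location has an open location at distance 1 in its own block. So every client set pays at most 1. ∎

## 3. Proof of Theorem 1

### 3.1 The starting graph

This is the only result that the proof cites.

**PCP theorem** [2, 3]. *Every $L\in\mathsf{NP}$ has a polynomial-time verifier that, on an input $x$ of length $n$, uses $\rho=O(\log n)$ random bits to choose $Q$ distinct positions of a binary proof, reads them, and accepts or rejects. Here $Q\ge1$ is a constant. If $x\in L$, some proof is always accepted. If $x\notin L$, every proof is accepted with probability at most $1/8$.*

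The constant $1/8$ follows from the usual $1/2$ by running the verifier three times on the same proof. By adding unused random bits, we may assume $\rho\ge\max(3,\log n)$.

Let $G$ be the graph whose vertex set $V$ consists of all pairs (random string, $Q$ answer bits). Join two distinct vertices if they give different values to some proof position, or if the verifier rejects one of them. In particular, distinct vertices with the same random string are adjacent.

A proof that is accepted on $j$ random strings gives an independent set of size $j$. Conversely, an independent set of size $j\ge2$ extends to a proof accepted on at least $j$ random strings. Put
$$q=|V|=2^{\rho+Q},\qquad s=Q+3,\qquad \beta=2^{-s}.$$
Then $s$ and $\beta$ are constants, and the independence number satisfies
$$x\in L\ \Rightarrow\ \alpha(G)\ge 8\beta q,\qquad\qquad x\notin L\ \Rightarrow\ \alpha(G)\le\beta q .$$
Since $q$ is a power of 2, we may identify $V$ with the field $\mathbb F_q$.

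### 3.2 The instance

Put $C=4s^2$. Let $r=2^d\ge2$ satisfy $r^C\le q$, and put $h=2sd$. The locations are the words of length $h$ over $V$:
$$X=V^h,\qquad t=(8\beta q)^h .$$
Two words lie in the same block if they differ only in the answer bits of their last letter. Each block has $2^Q\ge2$ words.

A *pattern* is a word $P\in(V\cup\{*\})^h$. For $z\in V^h$, let $P[z]\in X$ be the word obtained by replacing each star of $P$ with the corresponding letter of $z$.

To *split* a pattern, choose one of its stars and an edge $uv$ of $G$. Replace the pattern by two copies, one with $u$ and one with $v$ in place of that star.

The **client sets** are all the sets that can be produced as follows.

1. Start with the all-star pattern. In each of $d$ rounds, split every current pattern, choosing the star and the edge separately for each. This gives patterns $P_1,\dots,P_r$.
2. Choose $a,b\in\mathbb F_q^h$ and $\lambda_1,\dots,\lambda_r\in\mathbb F_q$. Output
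$$\{P_1[a+\lambda_1b],\ \dots,\ P_r[a+\lambda_rb]\}.$$

Any two of the patterns $P_j$ have adjacent letters at the coordinate where their last common ancestor was split. Hence every client set has exactly $r$ words, and any two of them have adjacent letters in some coordinate.

There are $r-1$ splits, each with at most $hq^2\le q^3$ choices. Step 2 has $q^{2h+r}$ choices. Since $2h\le4sr$,
$$m\le q^{4r+2h}\le q^{Cr}. \tag{1}$$
The instance can be written down in time $q^{O(r)}$. The line $a+\lambda b$ is there to make (1) hold: filling in a pattern costs one field element instead of up to $h$.

### 3.3 Property (Y)

Let $I$ be an independent set of size $8\beta q$, and take $T=I^h$. Any two words in one client set, or in one block, have adjacent letters in some coordinate. So they cannot both lie in $T$.

### 3.4 Property (N)

The *density* of a set $A\subseteq V^\ell$ is $|A|/q^\ell$. Its *slice* at $(i,v)$ is the set $\{z\in A:z_i=v\}$, viewed as a subset of $V^{\ell-1}$.

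**Lemma 4.** *Suppose $\alpha(G)\le\beta q$, and let $A\subseteq V^\ell$ have density $\mu>(4\beta)^\ell$. Then there are a coordinate $i$ and an edge $uv$ of $G$ such that the slices at $(i,u)$ and $(i,v)$ both have density at least $\beta\mu$.*

*Proof.* Call $v$ *heavy at $i$* if the slice at $(i,v)$ has density at least $\beta\mu$, that is, if it has at least $\beta|A|/q$ words. For $z\in V^\ell$, let $H(z)$ be the number of coordinates $i$ at which $z_i$ is heavy.

For each $i$, at most $\beta|A|$ words of $A$ have a non-heavy letter at $i$. So the average of $H$ over $A$ is at least $(1-\beta)\ell$.

Suppose the conclusion fails. Then the heavy letters at each coordinate form an independent set, so there are at most $\beta q$ of them. For uniform $z\in V^\ell$,
$$\mu\,\beta^{-(1-\beta)\ell}\ \le\ \mathbb E\big[\beta^{-H(z)}\big]\ \le\ (1+\beta\cdot\beta^{-1})^\ell=2^\ell .$$
The first inequality restricts the expectation to $A$ and applies Jensen's inequality. The second uses the independence of the coordinates. Since $\beta^{-\beta}=2^{s/2^s}\le2$, we get $\mu\le(4\beta)^\ell$, a contradiction. ∎

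Now let $x\notin L$, and let $T\subseteq X$ have size $t$. For a pattern $P$, put
$$\mu(P)=\Pr_{z\in V^h}\big[P[z]\in T\big].$$
This is the density of the set of fillings of the stars of $P$ that land in $T$. We make the choices in steps 1 and 2 so that the resulting client set lies in $T$.

**Choosing the splits.** We maintain that after $j$ rounds every pattern satisfies
$$\mu(P)\ge\beta^j(8\beta)^h. \tag{2}$$
For $j=0$ this follows from $|T|=t$. After $j<d$ rounds, each pattern has $h-j$ stars, and
$$\frac{\beta^j(8\beta)^h}{(4\beta)^{h-j}}=2^h(4\beta^2)^j>2^h\beta^{2d}=1 .$$
So Lemma 4 applies to its set of fillings. It gives a split in which both new patterns satisfy (2) for $j+1$.

After $d$ rounds we have patterns $P_1,\dots,P_r$. Using $d\le h$ and $\beta^{2h}=r^{-C}\ge1/q$, each of them satisfies
$$\mu(P_j)\ \ge\ 8^h\beta^{2h}\ >\ r/q .$$

**Choosing the line.** Pick $a,b\in\mathbb F_q^h$ uniformly and independently. The $q$ points $a+\lambda b$, for $\lambda\in\mathbb F_q$, are uniform and pairwise independent.

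Let $N_j$ be the number of $\lambda$ with $P_j[a+\lambda b]\in T$. It has mean $q\mu(P_j)>r$, and its variance is at most its mean. By Chebyshev's inequality,
$$\Pr[N_j=0]\le\frac1{q\mu(P_j)}<\frac1r .$$
By the union bound, some choice of $a,b$ makes all of $N_1,\dots,N_r$ positive. For each $j$, choose $\lambda_j$ with $P_j[a+\lambda_jb]\in T$. These words form a client set contained in $T$, which proves (N).

### 3.5 Choosing the gap

By the hypothesis of Theorem 1, there are $L\in\mathsf{NP}$ and $\gamma>0$ with $L\notin\mathsf{DTIME}(2^{n^\gamma})$. Apply the construction to this $L$. For some constant $B$ and all large $n$, we have $n\le q\le n^B$.

Put $\delta=\min\{1/C,\ \gamma/(2B)\}$, and let $r$ be the largest power of 2 that is at most $q^\delta$. Then $r^C\le q$, and $r\ge2$ for large $n$. By (1) we may take $m=q^{Cr}$. Since $\log\log m\ge\log(2r)>\delta\log q$,
$$\frac{\log m}{\log\log m}<\frac{Cr\log q}{\delta\log q}=\frac C\delta\,r .$$

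Let $c=\delta/C$, and suppose that a polynomial-time algorithm has ratio $c\log m/\log\log m$ on uniform metrics, or on line metrics. By Lemma 3, its output costs less than $r$ if $x\in L$, and at least $r$ otherwise. This decides $L$ deterministically in time
$$q^{O(r)}=2^{O(n^{\gamma/2}\log n)},$$
contradicting the choice of $L$. Theorem 1 follows. ∎

## 4. A shortcut if parallel repetition is allowed

We use the standard hardness of Label Cover. It comes from $O(\log r)$ parallel repetitions [12] of the clause–variable game for bounded-occurrence gap 3-SAT [2, 3, 8]. See [13, Section 2] for a statement that includes the degree bound.

**Label Cover theorem.** *Given a 3-SAT formula of size $n$ and an integer $r\ge2$, one can compute the following in time $n^{O(\log r)}$:*

- *a bipartite graph $(U,W,E)$ of maximum degree $r^{O(1)}$;*
- *a label set $\Sigma$ with $2\le|\Sigma|\le r^{O(1)}$;*
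- *a map $\pi_e:\Sigma\to\Sigma$ for each $e\in E$.*

*Say that $\sigma:U\cup W\to\Sigma$ satisfies $e=(u,w)$ if $\pi_e(\sigma(u))=\sigma(w)$. If the formula is satisfiable, some labeling satisfies every edge. Otherwise, every labeling satisfies fewer than $|E|/r^2$ edges.*

Kasperski, Kurpisz and Zieliński [10] used essentially the construction below to prove $\log^{1-\varepsilon}m$ hardness for a different problem, in which a solution is required to choose one item from each block. We add two observations. An averaging argument makes that requirement unnecessary, and counting with the degree bound gives the tight ratio.

*Proof of Theorem 2.* Let $L$ be 3-SAT. Take $X=E\times\Sigma$, with blocks $\{e\}\times\Sigma$, and put $t=|E|$. For $e=(u,w)$, say that the location $(e,a)$ *proposes* the label $a$ for $u$ and the label $\pi_e(a)$ for $w$. The client sets are all sets of $r$ locations that propose $r$ different labels for one common vertex.

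For (Y), let $\sigma$ satisfy every edge, and take $T=\{(e,\sigma(u)):e=(u,w)\in E\}$. This set meets each block once. It proposes only $\sigma(v)$ for each vertex $v$, so it meets each client set at most once.

For (N), suppose that a set $T$ of size $|E|$ contains no client set. Then $T$ proposes fewer than $r$ labels for each vertex. Independently give each vertex a uniformly random label among those proposed for it, or an arbitrary label if there are none.

Each member of $T$ has both its proposals adopted with probability at least $1/r^2$. The members for which this happens lie on distinct edges, and those edges are satisfied. So some labeling satisfies at least $|E|/r^2$ edges, and the formula is satisfiable.

Only $r^{O(1)}$ locations make a proposal for any given vertex. Hence $m\le n^{O(\log r)}r^{O(r)}$. Choose $r=\lceil\log n\rceil$, so that $n^{\log r}=r^{\log n}\le r^r$. We may then take $m=r^{Ar}$ for a constant integer $A\ge1$, which gives $\log m/\log\log m\le Ar$.

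By Lemma 3, an algorithm with ratio $\frac1{2A}\log m/\log\log m$ on either class of metrics decides 3-SAT in time $r^{O(r)}=n^{O(\log\log n)}$. ∎
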